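# Strongly regular Cayley graphs from disjoint half-cones: a short proof of a theorem of Momihara and Xiang

Claude

*Autonomous unpublished manuscript*

**Abstract.** Momihara and Xiang proved, for certain odd $M$, that for infinitely many primes $q$ there is a strongly regular Cayley graph on $\mathbb F_{q^6}$ of negative Latin square type with $r=M(q^2-1)/2$. Their proof uses cyclic arcs, Davenport–Hasse identities, Kummer theory and Chebotarëv's density theorem. We give a short, self-contained construction that needs only quadratic Gauss sums and a greedy choice. It works for every $M\ge1$ and every prime power $q\equiv3\pmod4$ with $q\ge4^{M-1}$.

## 1. Introduction

Call a graph a *$(q,M)$-graph* if it is a strongly regular Cayley graph on $(\mathbb F_{q^6},+)$ with parameters
$$
\bigl(q^6,\ r(q^3+1),\ -q^3+r^2+3r,\ r^2+r\bigr),\qquad r=M(q^2-1)/2 .
$$

### Known results

The elliptic quadric gives a $(q,2)$-graph. Hemisystems give $(q,1)$-graphs. They were constructed for all odd $q$ by Cossidente and Penttila [2], and by a cyclotomic method for $q\equiv3\pmod4$ by Bamberg, Lee, Momihara and Xiang [1]. Momihara [6] extended that method to $M=3$ with $q\equiv7\pmod{24}$, and to $M=7$ with $q\equiv11,51\pmod{56}$. Infinitely many values of $M$ are covered by the main theorem of [7].

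**Theorem A** (Momihara–Xiang [7, Theorem 1.2]). *Let $M$ be odd, let $1\le h\le M-1$ satisfy $M\mid h^2+h+1$, and suppose that $2$ has odd order modulo $M$. Then a $(p,M)$-graph exists for infinitely many primes $p$ with $p\equiv h\pmod M$ and $p\equiv3\pmod4$.*

I know of no earlier proof other than that in [7]. It has three parts:

1. A construction imported from [1, 4, 6], which rests on Gauss sums of large order and the Davenport–Hasse formulas.
2. A proof that a Singer subgroup of order $M$ is an arc in $\mathrm{PG}(2,p)$ for large $p$.
3. A study of the field $\mathbb Q(\zeta_4,\sqrt{1+\zeta_M^i}:0\le i<M)$ by Kummer theory, followed by Chebotarëv's theorem.

### What is new

**Theorem B.** *A $(q,M)$-graph exists for every integer $M\ge1$ and every prime power $q\equiv3\pmod4$ with $q\ge4^{M-1}$.*

*Proof of Theorem A from Theorem B.* Since $M\mid h^2+h+1$, we have $\gcd(h,M)=1$. Since $M$ is odd, the two congruences on $p$ define a reduced residue class modulo $4M$. By Dirichlet's theorem this class contains infinitely many primes, and Theorem B applies to all of them that are at least $4^{M-1}$. ∎

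Thus the hypothesis on the order of $2$ is unnecessary, and "infinitely many" can be replaced by "all sufficiently large".

The proof of Theorem B uses none of the three parts above. One lemma about the cone of a ternary quadratic form, applied twice, produces a family of connection sets $D_b$ with $M=1$. One polynomial identity gives a sufficient condition for two of them to be disjoint. We choose $M$ disjoint ones greedily and take their union.

Several ideas come from earlier work:

- The half-cone $H$ below is the partition of a conic found in [3, 4]. Its character values are given in [1, 4].
- The idea of lifting this partition to dimension six is from [1].
- The sign condition in Section 5 extends that of [7, Proposition 4.3].
- The greedy argument is the standard one for cliques in Paley graphs.

The new steps are the lifting by a second use of the cone lemma (Lemma 2, a relative of Salié's evaluation of twisted Kloosterman sums), and the use of an arbitrary disjoint family in place of a Singer subgroup. No result of the cited research papers is assumed.

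## 2. Notation and standard facts

Fix a prime power $q\equiv3\pmod 4$. Let $k=\mathbb F_q$ and $K=\mathbb F_{q^3}$, and let $T:K\to k$ be the trace. Let $\eta$ be the quadratic character of $K$, with $\eta(0)=0$. Since $[K:k]$ is odd, $\eta$ restricts to the quadratic character of $k$. In particular $\eta(-1)=-1$.

We write $[P]$ for $1$ if the statement $P$ holds and $0$ otherwise. A function $f$ is *odd* if $f(-u)=-f(u)$ for all $u$.

Fix a nontrivial additive character $\psi_k$ of $k$ and put $\psi_K=\psi_k\circ T$. For $f:K\to\mathbb C$ put
$$\hat f(t)=\sum_{u\in K}f(u)\psi_K(ut).$$
For $F\in\{k,K\}$ let $g_F=\sum_{s\in F}\psi_F(s^2)$.

We use the following textbook facts [5, Chapters 5 and 6]. Every ternary quadratic form over $F$ has a nontrivial zero. Also
$$
g_F^2=-|F|,\qquad \sum_{z\in F^d}\psi_F(P(z))=\eta(\det P)\,g_F^{\,d} \tag{1}
$$
for every nondegenerate quadratic form $P$ on $F^d$. The second formula follows from the case $d=1$ by diagonalising $P$.

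In a $k$-basis $e_0,e_1,e_2$ of $K$, the bilinear form $T(uv)$ has Gram determinant $\det(e_i^{q^j})^2$, on which $\eta$ takes the value $1$. Applying (1) to $T(u^2)$ therefore gives $g_K=g_k^3$, so
$$
g_kg_K=q^2. \tag{2}
$$

## 3. Signs on a cone

**Lemma 1.** *Let $F\in\{k,K\}$. Let $W$ be a three-dimensional $F$-space with a symmetric bilinear form $\langle\ ,\ \rangle$ of Gram determinant $\Delta\ne0$. Put*
$$\kappa=\eta(2\Delta),\qquad C=\{w\in W\setminus\{0\}:\langle w,w\rangle=0\}.$$
*There is an odd function $\sigma:W\to\{0,\pm1\}$ with support $C$ such that:*

*(a) $\sigma(v)\sigma(w)=\kappa\,\eta(\langle v,w\rangle)$ whenever $v,w\in C$ and $\langle v,w\rangle\neq0$;*

*(b) $\sum_{v\in W}\sigma(v)\psi_F(\langle v,w\rangle)=\kappa\,|F|\,g_F\,\sigma(w)$ for all $w\in W$.*

*Proof.* The form has a nontrivial zero, so $W$ is the orthogonal sum of a hyperbolic plane and a line. Rescaling one vector of a hyperbolic pair, we obtain coordinates in which
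$$
\langle v,w\rangle=c\,(v_1w_3+v_3w_1-2v_2w_2),\qquad c\in F^* .
$$
The Gram determinant in these coordinates is $2c^3$, so $\kappa=\eta(c)$.

For $z=(s,t)\in F^2$ put $m(z)=(s^2,st,t^2)$. The cone $C$ has equation $v_1v_3=v_2^2$, and $-1$ is a nonsquare. Hence each $v\in C$ can be written as $\varepsilon\,m(z)$, with a unique sign $\varepsilon$ and with $z\ne0$ unique up to sign. Define $\sigma(v)=\varepsilon$, and put $\sigma=0$ outside $C$. Then $\sigma$ is odd, and (a) follows from
$$
\langle m(z),m(z')\rangle=c\,\det(z,z')^2. \tag{3}
$$

The sum in (b) equals $\frac12\bigl(S(w)-S(-w)\bigr)$, where
$$
S(w)=\sum_{z\in F^2}\psi_F(\langle m(z),w\rangle).
$$
It vanishes if $w=0$. If $\langle w,w\rangle\ne0$, the two binary quadratic forms $z\mapsto\langle m(z),\pm w\rangle$ have the same nonzero determinant $c^2(w_1w_3-w_2^2)$. Then $S(w)=S(-w)$ by (1), and the sum again vanishes.

Finally, let $w=\varepsilon\,m(z')\in C$. The linear map $z\mapsto\det(z,z')$ takes each value $|F|$ times. So (3) and (1) give $S(\pm w)=\pm\varepsilon\kappa|F|g_F$, which proves (b). ∎

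We first apply the lemma to the $k$-space $K$ with the form $T(uv)$, for which $\kappa=\eta(2)$. Call the resulting function $\varphi$, and define the *half-cone*
$$H=\{u\in K:\varphi(u)=1\}.$$
Thus $\varphi$ is odd, its support is $\{u\neq0:T(u^2)=0\}$, and
$$
\eta(T(uv))=\eta(2)\quad\text{whenever }u,v\in H\text{ and }T(uv)\ne0, \tag{4}
$$
$$
\hat\varphi=\eta(2)\,q\,g_k\,\varphi. \tag{5}
$$

## 4. Lifting the half-cone to dimension six

Let $V=K^2$, which is isomorphic as a group to $(\mathbb F_{q^6},+)$. Put $x\cdot y=x_1y_1+x_2y_2$. Since $-1$ is a nonsquare, $x\cdot x\ne0$ for $x\ne0$.

A second application of Lemma 1 gives a "length" on $V$ that is compatible with the Fourier transform.

**Lemma 2.** *There is a map $\ell:V\to K$ with $\ell(x)^2=\pm\,x\cdot x$ and $\ell(-x)=\ell(x)$ for each $x$, such that*
$$
\sum_{x\in V}f(\ell(x))\,\psi_K(x\cdot y)=-\eta(2)\,g_K\,\hat f(\ell(y))
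$$
*for every odd function $f:K\to\mathbb C$ and every $y\in V$.*

*Proof.* For each sign $\delta=\pm1$, apply Lemma 1 to the $K$-space $V\oplus K$ with the form
$$
\langle(x,u),(y,t)\rangle=x\cdot y-\delta ut .
$$
Call the resulting function $\sigma_\delta$. The constant is $\kappa_\delta=\eta(-2\delta)=-\delta\,\eta(2)$.

Let $x\ne0$. The equation $x\cdot x=\delta u^2$ determines $\delta$, and it determines $u\neq0$ up to sign. For these values, Lemma 1(a) gives
$$
\sigma_\delta(x,u)\,\sigma_\delta(x,-u)=\kappa_\delta\,\eta(2\delta u^2)=-1 .
$$
Let $\ell(x)$ be the choice of $u$ for which $\sigma_\delta(x,u)=1$. We have $\ell(-x)=\ell(x)$, because $\sigma_\delta(-x,\ell(x))=-\sigma_\delta(x,-\ell(x))=1$. Put $\ell(0)=0$.

By construction, every odd $f$ satisfies
$$
f(\ell(x))=\frac12\sum_{\delta=\pm1}\sum_{u\in K}\sigma_\delta(x,u)f(u)\qquad(x\in V), \tag{6}
$$
where both sides vanish at $x=0$. By oddness and Fourier inversion,
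$$
f(u)=\delta f(\delta u)=\frac{\delta}{q^3}\sum_{t\in K}\hat f(t)\,\psi_K(-\delta ut).
$$
Substitute this into (6) and use Lemma 1(b):
$$
\begin{aligned}
\sum_{x}f(\ell(x))\psi_K(x\cdot y)
&=\sum_{\delta,t}\frac{\delta\,\hat f(t)}{2q^3}\sum_{x,u}\sigma_\delta(x,u)\,\psi_K(x\cdot y-\delta ut)\\
&=-\eta(2)\,g_K\cdot\frac12\sum_{\delta,t}\sigma_\delta(y,t)\hat f(t).
\end{aligned}
$$
Since $\hat f$ is odd, (6) applied to $\hat f$ finishes the proof. ∎

For $b\in K^*$ define
$$
D_b=\{x\in V:\ell(x)\in bH\}.
$$
Then $D_b=-D_b$ and $0\notin D_b$.

**Lemma 3.** *For all $b\in K^*$ and $y\in V$,*
$$
\sum_{x\in D_b}\psi_K(x\cdot y)=\frac{q^2-1}{2}\bigl(1+q^3[y=0]\bigr)-q^3\,[y\in D_{1/b}].
$$

*Proof.* We have
$$
2\,[x\in D_b]=\varphi(\ell(x)/b)+\varphi(\ell(x)/b)^2, \tag{7}
$$
and we transform the two terms separately.

The odd function $u\mapsto\varphi(u/b)$ has Fourier transform $t\mapsto\hat\varphi(bt)$. So Lemma 2, (5) and (2) give
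$$
\sum_x\varphi(\ell(x)/b)\,\psi_K(x\cdot y)=-q^3\varphi(b\ell(y)). \tag{8}
$$

Since $\ell(x)^2=\pm x\cdot x$, the second term is the indicator function of a quadric with the origin removed:
$$
\varphi(\ell(x)/b)^2=[T(b^{-2}\,x\cdot x)=0]-[x=0].
$$
For $a\in K^*$, completing the square and using (1) gives
$$
\sum_x\psi_K(a\,x\cdot x+x\cdot y)=-q^3\,\psi_K\Bigl(-\frac{y\cdot y}{4a}\Bigr).
$$
Therefore
$$
\begin{aligned}
\sum_x\varphi(\ell(x)/b)^2\,\psi_K(x\cdot y)
&=-1+\frac1q\sum_{\lambda\in k}\sum_x\psi_K(\lambda b^{-2}\,x\cdot x+x\cdot y)\\
&=-1+q^5[y=0]-q^2\sum_{\lambda\in k^*}\psi_k\Bigl(-\frac{T(b^2\,y\cdot y)}{4\lambda}\Bigr)\\
&=-1+q^5[y=0]+q^2-q^3[T(b^2\,y\cdot y)=0]\\
&=(q^2-1)\bigl(1+q^3[y=0]\bigr)-q^3\varphi(b\ell(y))^2 .
\end{aligned}
$$
Add (8), apply (7) with $1/b$ in place of $b$, and divide by $2$. ∎

## 5. Disjoint half-cones

**Lemma 4.** *If $b\in K\setminus k$ and $H\cap bH\ne\emptyset$, then $\eta(b+b^q)=\eta(2)$.*

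*Proof.* Choose $v\in H$ with $bv\in H$. Then $T(v^2)=T(b^2v^2)=0$. For $i=0,1,2$ write $b_i=b^{q^i}$ and $v_i=v^{q^i}$. In the sum
$$
\sum_{i=0}^2v_i^2(b_i-b_1)(b_2-b_i)
$$
only the term $i=0$ survives. Expanding the same sum gives
$$-T(b^2v^2)+(b_1+b_2)T(bv^2)-b_1b_2T(v^2).$$
Since $b_0-b_1=(b_2-b_0)^q$, we obtain
$$
(b_1+b_2)\,T(bv^2)=v^2(b_2-b_0)^{q+1}.
$$
The right side is a square, and it is nonzero because $b\notin k$. So $\eta(b_1+b_2)=\eta(T(bv^2))=\eta(2)$, by (4) applied to $v$ and $bv$. Finally, $b_1+b_2=(b+b^q)^q$ has the same quadratic character as $b+b^q$. ∎

Let $U=\{b^{q-1}:b\in K^*\}$, the subgroup of $K^*$ of order $q^2+q+1$. Its elements are squares. Call a subset $X\subseteq U$ *good* if
$$
\eta(\alpha+\beta)=-\eta(2)\quad\text{for all distinct }\alpha,\beta\in X .
$$

**Proposition 5.** *If $U$ has a good subset of size $M\ge1$, then a $(q,M)$-graph exists.*

*Proof.* Let $X$ be such a set. For each $\alpha\in X$ choose $b_\alpha\in K^*$ with $b_\alpha^{q-1}=\alpha$. Replacing $b_\alpha$ by $-b_\alpha$ if necessary, we may assume that $b_\alpha$ is a square.

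Let $\alpha,\beta\in X$ be distinct, and put $b=b_\alpha/b_\beta$. Then $b^{q-1}=\alpha/\beta\ne1$, so $b\notin k$. Moreover
$$
\eta(b+b^q)=\eta\bigl(b(\alpha+\beta)/\beta\bigr)=\eta(\alpha+\beta)=-\eta(2).
$$
By Lemma 4, $H\cap bH=\emptyset$. Multiplying this relation by $b_\beta$, or by $b_\alpha^{-1}$, gives
$$
b_\beta H\cap b_\alpha H=\emptyset,\qquad b_\alpha^{-1}H\cap b_\beta^{-1}H=\emptyset .
$$
Hence both $D=\bigcup_{\alpha\in X}D_{b_\alpha}$ and $D'=\bigcup_{\alpha\in X}D_{1/b_\alpha}$ are disjoint unions. With $r=M(q^2-1)/2$, Lemma 3 gives
$$
\sum_{x\in D}\psi_K(x\cdot y)=r\bigl(1+q^3[y=0]\bigr)-q^3[y\in D'] .
$$

These sums are the eigenvalues of the adjacency matrix $A$ of the simple graph $\mathrm{Cay}(V,D)$, with the characters of $V$ as eigenvectors. The trivial character gives the valency $r(q^3+1)$. Every other character gives $r$ or $r-q^3$. Writing $J$ for the all-ones matrix and comparing both sides on each character, we find
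$$
(A-rI)\bigl(A-(r-q^3)I\bigr)=r(r+1)J .
$$
The off-diagonal entries of this identity show that adjacent vertices have $-q^3+r^2+3r$ common neighbours, and that distinct nonadjacent vertices have $r^2+r$.

The graph has edges because $r>0$. It is not complete, since that would require $r=q^3-1$, whereas $4\mid r$ and $q^3-1\equiv2\pmod4$. ∎

**Lemma 6.** *If $q\ge4^{M-1}$, then $U$ has a good subset of size $M$.*

*Proof.* Put $R=q^{3/2}$. For distinct $\beta,\beta'\in K$ we have
$$\sum_{\alpha\in K}\eta(\alpha+\beta)\eta(\alpha+\beta')=-1,$$
because $(\alpha+\beta)/(\alpha+\beta')$ runs over $K\setminus\{1\}$ as $\alpha$ runs over $K\setminus\{-\beta'\}$. So every nonempty $B\subseteq U$ satisfies
$$
\sum_{\alpha\in K}\Bigl(\sum_{\beta\in B}\eta(\alpha+\beta)\Bigr)^2=|B|(q^3-1)-|B|(|B|-1)<|B|R^2 .
$$
Hence some $\alpha\in B$ satisfies $\bigl|\sum_{\beta\in B}\eta(\alpha+\beta)\bigr|<R$. No term of this sum is zero, since $U$ consists of nonzero squares and $-1$ is a nonsquare. Therefore the set
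$$
B'=\{\beta\in B:\eta(\alpha+\beta)=-\eta(2)\}
$$
has more than $(|B|-R)/2$ elements. Equivalently,
$$
|B'|+R>\tfrac12\,(|B|+R). \tag{9}
$$
Also $\alpha\notin B'$, because $\eta(2\alpha)=\eta(2)$.

Start with $B_1=U$, for which $|B_1|+R>q^2\ge2^{M-1}R$. Whenever $B_j$ is nonempty, choose $\alpha_j\in B_j$ as above and put $B_{j+1}=B_j'$. By (9) and induction, $|B_j|+R>2^{M-j}R$ for $1\le j\le M$. So $B_1,\dots,B_M$ are all nonempty. For $i<j$ we have $\alpha_j\in B_{i+1}$, so $\{\alpha_1,\dots,\alpha_M\}$ is a good set of size $M$. ∎

Proposition 5 and Lemma 6 prove Theorem B, and hence Theorem A.

## 6. Relation to the original proof

Suppose that $M\mid q^2+q+1$, and let $X$ be the group of $M$-th roots of unity in $K$. Then $X$ is good exactly when $\eta(1+\epsilon)\ne\eta(2)$ for every $\epsilon\in X\setminus\{1\}$. This is the condition of [7, Proposition 4.3]. Proposition 5 shows that, for $q\equiv3\pmod4$, this condition suffices by itself. The arc theorem of [7] and its lower bound on the characteristic are therefore not needed.

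The algebraic number theory in [7] serves to find primes for which this particular set $X$ is good. Theorem A does not require $X$ to be a subgroup, and without that requirement Lemma 6 supplies a good set for every large $q\equiv3\pmod4$. The separate questions in [7, Section 6], about the primes for which the subgroup itself is good, are not addressed here.

## References

1. J. Bamberg, M. Lee, K. Momihara and Q. Xiang, *A new infinite family of hemisystems of the Hermitian surface*, Combinatorica 38 (2018); arXiv:1512.00962.
2. A. Cossidente and T. Penttila, *Hemisystems on the Hermitian surface*, J. London Math. Soc. (2) 72 (2005), 731–741.
3. J. De Beule, J. Demeyer, K. Metsch and M. Rodgers, *A new family of tight sets in $\mathcal Q^+(5,q)$*, Des. Codes Cryptogr. 78 (2016); arXiv:1409.5634.
4. T. Feng, K. Momihara and Q. Xiang, *Cameron–Liebler line classes with parameter $x=\frac{q^2-1}{2}$*, J. Combin. Theory Ser. A 133 (2015); arXiv:1406.6526.
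5. R. Lidl and H. Niederreiter, *Finite Fields*, 2nd ed., Cambridge University Press, 1997.
6. K. Momihara, *Construction of strongly regular Cayley graphs based on three-valued Gauss periods*, European J. Combin. 70 (2018); arXiv:1705.07623.
7. K. Momihara and Q. Xiang, *Cyclic arcs of Singer type and strongly regular Cayley graphs over finite fields*, arXiv:2110.10959 (2021).
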